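\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{classification}{Classification Theorem}
\newtheorem*{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\edge}[1]{\langle #1\rangle}
\newcommand{\rk}[1]{\par\textbf{#1}\quad}

\title{The rack space and the universal link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
\textbf{Abstract}\quad Fenn, Rourke and Sanderson proved that the rack space
$BX$ classifies, up to cobordism, framed links of codimension 2 coloured by the
rack $X$, with the first James bundle as classifying bundle. We give a short
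proof which needs neither the compression theorem nor link diagrams. The rack
space is the exterior of a universal link in a contractible space, and the
theorem follows from the Pontryagin--Thom construction and elementary
obstruction theory.

\textbf{AMS Classification}\quad 57K12, 57R90; 55Q40, 55S35, 57K45
\end{quote}

\setcounter{section}{-1}
\section{Introduction}

Our purpose is to give a short proof of the following theorem of Fenn, Rourke
and Sanderson \cite[introduction and theorem 3.11]{FRS}. Here a \emph{link} is a
compact framed smooth submanifold of codimension 2, and an
\emph{$X$--colouring} is a homomorphism from its fundamental rack to $X$.

\begin{classification}
For every rack $X$ there is a natural isomorphism from $\pi_n(BX)$ to the group
of cobordism classes of $X$--coloured links in $\R^{n+1}$. For a closed manifold
$M$ there is a natural bijection from $[M,BX]$ to the set of cobordism classes
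of links in $M\times\R$ with an $X$--colouring of the reduced fundamental rack.

Both are given by pulling back the first James bundle $\zeta^1(BX)$, a smooth
mock bundle embedded and framed in $BX\times\R$.
\end{classification}

In \cite{FRS} the colouring is regarded as lying beyond the reach of classical
cobordism methods. We shall see that these methods suffice, given the right
target space. As in that paper, there is a version for groups:

\begin{corollary}
Let $A$ be a group and let $X$ be $A$ with the operation $x^y=y^{-1}xy$. Then
$\pi_n(BX)$ is the group of cobordism classes of links $L\subset\R^{n+1}$ with a
homomorphism $\pi_1(\R^{n+1}-L)\to A$.
\end{corollary}

\begin{proof}
By lemma \ref{group} below, these homomorphisms are the same as
$X$--colourings, both for links and for cobordisms.
\end{proof}

The original proof passes through codimension 1. The compression theorem
\cite{RS} moves the link until it covers an immersion, and this immersion is
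made self-transverse. The fundamental rack is then identified with the rack
presented by the resulting diagram. Finally diagrams are matched with maps, by
means of neighbourhood systems and a theory of transversality for cubical sets.

The present proof leaves the link where it is. It has two ingredients.

(1)\quad Attaching $B_XX\times D^2$ to $BX$, where $B_XX$ is the extended rack
space, gives a \emph{contractible} space $T$. We regard the core
$B_XX\times0$ as a universal link, with exterior $BX$. A map $S^n\to BX$ extends
to a map $D^{n+1}\to T$, which pulls back a coloured link.

(2)\quad Every coloured link, and every coloured cobordism, arises in this way.
We build the map cell by cell. The obstructions lie in the cohomology of the
ambient space, rather than that of the exterior, and so they vanish.

Besides basic algebraic and differential topology, we quote only the properties
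of the obstruction cocycle and two textbook facts about $H_2$ of a group. These
are stated in section 3.

The paper is arranged as follows. Section 1 ``\emph{Basic definitions}'' fixes
notation for rack spaces and links. In section 2 ``\emph{The universal link and
transversality}'' we establish (1). In section 3 ``\emph{Links and
colourings}'' we establish (2) and obtain the bijections. In section 4
``\emph{The classifying bundle}'' we show that the James bundle is the preimage
of the universal link under the contraction of $T$, which completes the theorem.

Several of the ideas have earlier sources. The spaces $BX$ and $B_XX$ come from
\cite{Trunks}, and our attaching map is the one used in \cite[after theorem
5.14]{FRS} to explain a shift in homology. Mapping first the link and then its
exterior is the pattern of \cite[theorem 5.4]{FRS}, where the target exterior is
aspherical. For the one-point rack, $BX$ is James's reduced product of $S^1$
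\cite{James} and $T$ is the familiar combinatorial model for the path space of
$S^2$. Rack spaces have been related to loop spaces by Wiest \cite{Wiest} and
Clauwens \cite{Clauwens}, and to Hurwitz spaces by Randal-Williams \cite{RW}.
The closest recent result is Nosaka's \cite[theorem 2.1]{Nosaka}. Using
simplicial groups and group completion, he shows that the rack space of a
connected quandle is the homotopy fibre of a map to a pushout of
Eilenberg--MacLane spaces; a similar pushout occurs in \cite{EVW}. One may think
of $T$ as the path space of that pushout. None of these results is assumed here.

\section{Basic definitions}

\rk{Notation}Let $I=[0,1]$ and let $D$ be the unit disc in $\mathbb C$. We
identify $S^1=\partial D$ with $I/\partial I$ by $t\mapsto ie^{2\pi it}$, so that
its basepoint is $i$. Paths are composed from left to right, and $\bar\gamma$ is
the reverse of $\gamma$.

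\subsection*{The rack space}

A \emph{rack} is a set $X$ with an operation $x^y$ such that each map
$x\mapsto x^y$ is bijective and $(x^y)^z=(x^z)^{y^z}$.

Write a point of $(X\times I)^k$ as a \emph{word} $(x_1,t_1)\cdots(x_k,t_k)$,
whose \emph{letters} have \emph{colours} $x_j$ and \emph{coordinates} $t_j$. The
\emph{rack space} $B=BX$ is the space of all words subject to the relations
\begin{equation}\label{relations}
u\,(x,0)\,v=u\,v,\qquad u\,(x,1)\,v=u^x\,v,
\end{equation}
where $u^x$ is obtained from the word $u$ by changing each colour $y$ to $y^x$.
It is a CW complex with a $k$--cube for each element of $X^k$. The only vertex is
the empty word $*$. The classes $\edge x$ of the edges $t\mapsto(x,t)$ generate
$\pi_1B$, and the squares give
\begin{equation}\label{square}
\edge x\edge y=\edge y\edge{x^y}.
\end{equation}

The \emph{extended rack space} $P=B_XX$ consists of pairs $(y;w)$, with $y\in X$
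and $w$ a word. The relations are the same, except that deleting $(x,1)$ also
changes $y$ to $y^x$. Since $y\mapsto y^x$ is bijective, forgetting $y$ is a
covering map $p\colon P\to B$. The fibre over $*$ is $X$, and the monodromy is
$y\cdot\edge x=y^x$. The relations show that
\[
\mu\colon P\times S^1\to B,\qquad \mu\bigl((y;w),t\bigr)=(y,t)\,w
\]
is well defined, and that it restricts to $p$ at the basepoint of $S^1$.

\begin{lemma}\label{mu}
{\rm(a)} Let $\lambda$ be a path in $P$ from $q$ to $x\in X$. Then the loop
$\mu(q,\cdot)$, joined to $*$ along $p\lambda$, represents $\edge x$.

{\rm(b)} The action of $\pi_1B$ on $\pi_kB$ is trivial for $k\ge2$.
\end{lemma}

\begin{proof}
For (a) use the homotopy $\mu(\lambda(s),t)$. For (b), lift a based map
$f\colon S^k\to B$ to a map $\tilde f\colon S^k\to P$ based at $x$. Then
$\mu(\tilde f(\cdot),t)$ is a homotopy from $f$ to itself, during which the
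basepoint runs round the edge $x$.
\end{proof}

Part (b) is \cite[proposition 5.2]{FRS}, where it is proved with diagrams.

\subsection*{Links and the fundamental rack}

The two cases of the theorem will be treated together. Let $M$ be a compact
smooth manifold, put $J=[0,\infty]$ and identify $\R$ with $(0,\infty)$. We
consider links without boundary in $\Int M\times\R$. They lie in the \emph{cone}
\[
CM=(M\times J)\big/(M\times\infty\,\cup\,\partial M\times J),
\]
whose basepoint $*$ is the collapsed set and whose \emph{base} is the image of
$M\times0$. A \emph{cobordism} is a compact framed submanifold of codimension 2
in $\Int M\times I\times\R$ which is a product near $0,1\in I$. It lies in the
cone $(CM\times I)/(*\times I)$, whose two \emph{ends} are copies of $CM$.

Let $L$ be a link or a cobordism and let $W$ be the cone containing it. Note that
$W$ is contractible. The \emph{exterior} $E$ is obtained from $W$ by replacing
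each point of $L$ by its circle of normal directions. The framing identifies the
union of these circles with $L\times S^1$, and a tubular neighbourhood gives
\[
W\cong E\cup_{L\times S^1}(L\times D).
\]
We regard $L$ as the subspace $L\times i$ of $E$.

\rk{Definition}The \emph{fundamental rack} $\Gamma$ is the set of homotopy
classes of paths in $E$ from $L$ to $*$, where the initial point may move in $L$.
The group $G=\pi_1E$ acts on $\Gamma$ on the right by composition. The
\emph{meridian} $m(\alpha)\in G$ of $\alpha\in\Gamma$ runs back along $\alpha$,
once round $\alpha(0)\times S^1$, and forward along $\alpha$. Thus
$m(\alpha\cdot\gamma)=\gamma^{-1}m(\alpha)\gamma$. The rack operation is
$\alpha^\beta=\alpha\cdot m(\beta)$.

For $M=I^n$ the collapsed set is contractible, and $\Gamma$ is the usual
fundamental rack \cite{FR} of a link in $\R^{n+1}$. For closed $M$ it is the
reduced fundamental rack, in the description by a cone given in
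\cite[section 3]{FRS}. (We leave $L$ along the second framing vector. A quarter
turn converts this to the first.)

A \emph{colouring} is a homomorphism $\rho\colon\Gamma\to X$. Two coloured links
are \emph{cobordant} if they are the ends of a cobordism with a colouring which
restricts to the given ones. We write $\mathcal L(M,X)$ for the set of cobordism
classes.

\section{The universal link and transversality}

\subsection*{The universal link}

\rk{Definition}Let $T=B\cup_\mu(P\times D)$. The \emph{universal link} is the
core $P\times0\subset T$.

Thus $T$ is a CW complex whose points are words in which the \emph{first}
coordinate may lie anywhere in $D$. We use polar coordinates $(t,r)$ on $D$
centred at $i$:
\begin{equation}\label{polar}
z=i-re^{\pi it},\qquad 0\le t\le1,\qquad 0\le r\le\ell(t):=2\sin\pi t.
\end{equation}
The point $t$ of $S^1$ is $(t,\ell(t))$, and the centre of $D$ is
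$(\tfrac12,1)$.

\begin{proposition}\label{contract}
The space $T$ is contractible.
\end{proposition}

\begin{proof}
Given a word $w$, slide its first coordinate straight towards $i$ at unit speed.
On arrival the first letter has the form $(x,0)$ and disappears. Do the same with
the next letter, and so on, stopping at $*$. Let $F(w,s)$ be the position at time
$s\in J$.

A letter with coordinate $t\in I$ takes time $\ell(t)$ to remove, which is zero
for $t=0,1$. Deleting such a letter by \eqref{relations} alters only the colours
of earlier letters, and these have gone by the time it is reached. Hence $F$
respects the relations. On words of a fixed length $k$ it is continuous, and
equal to $*$ for $s\ge2k$. So $F\colon T\times J\to T$ is a contraction.
\end{proof}

\subsection*{Transverse maps}

Let $W$ be one of the cones of section 1. All maps $g\colon W\to T$ will be based
and will send the base into $B$. Write $z\colon P\times\Int D\to\mathbb C$ for
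the second projection.

\rk{Definition}The map $g$ is \emph{transverse} if the function $zg$ is smooth
near its zero set and has $0$ as a regular value. For the cone on $M\times I$ we
also ask that $g$ be independent of the $I$--coordinate near the ends.

The zero set $L=g^{-1}(P\times0)$ is then a link or cobordism, framed by the
derivative of $zg$. Now $zg$ is just a complex-valued function on an open subset
of a manifold, and we can perturb it while keeping the $P$--coordinate fixed. So
by smooth approximation and Sard's theorem any $g$ can be made transverse without
changing it on the base. If $g$ is already transverse on the ends, we first make
it a product near them, and then need not change it there.

\subsection*{Classifying pairs}

\rk{Definition}A \emph{classifying pair} for a link or cobordism $L$ consists of
a map $a\colon L\to P$ and a based map $b\colon E\to B$ such that
\begin{equation}\label{pair}
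b(l,t)=\mu(a(l),t)\qquad\text{for }(l,t)\in L\times S^1.
\end{equation}

In particular $a$ is a lift of $b|L$. A classifying pair \emph{induces} a
colouring: for $\alpha\in\Gamma$, lift $b\alpha$ to $P$ starting at
$a(\alpha(0))$, and let $\rho(\alpha)\in X$ be the endpoint. Path lifting and
lemma \ref{mu}(a) give
\begin{equation}\label{induced}
\rho(\alpha\cdot\gamma)=\rho(\alpha)\cdot b_*\gamma,\qquad
b_*m(\alpha)=\edge{\rho(\alpha)},
\end{equation}
and therefore $\rho(\alpha^\beta)=\rho(\alpha)^{\rho(\beta)}$.

A transverse map $g$ determines a classifying pair for its zero set $L$. Let $a$
be the restriction of $g$ to $L$, and let $b$ be $g$ followed by the radial
retraction $T-(P\times0)\to B$. Since the framing is the derivative of $zg$, the
map $b$ extends continuously from $W-L$ to $E$ by formula \eqref{pair}. We write
$L(g)$ for $L$ with the induced colouring.

Conversely, a classifying pair for a link gives a transverse map
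$g=b\cup(a\times\id)$ on $E\cup(L\times D)$. The pair determined by $g$ differs
from $(a,b)$ only by the collapse of a collar of $L\times S^1$. So $L(g)$ is $L$
with the colouring induced by $(a,b)$.

\section{Links and colourings}

We now show that every colouring is induced by a classifying pair. The first step
is to find the homomorphism $b_*$.

\subsection*{The group of a link}

For links in manifolds the next lemma is due to Fenn and Rourke
\cite[proposition 3.2 and corollary 3.3]{FR}. We include a homological proof, in
the manner of Simon \cite{Simon} and Kuz'min \cite{Kuzmin}, which covers cones.

It uses two facts \cite[II.5 and VII.6]{Brown}. For a connected complex $E$, the
map $H_2(E)\to H_2(\pi_1E)$ is onto. For a surjection of groups $K\to G$ with
central kernel $N$, there is an exact sequence
\begin{equation}\label{five}
H_2(K)\to H_2(G)\to N\to H_1(K)\to H_1(G).
\end{equation}

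\begin{lemma}\label{group}
For any link or cobordism, $G=\pi_1E$ is presented by the generators $m(\alpha)$,
$\alpha\in\Gamma$, and the relations $m(\alpha)m(\beta)=m(\beta)m(\alpha^\beta)$.
\end{lemma}

\begin{proof}
Let $K$ be the group with this presentation, with generators renamed
$e(\alpha)$, and let $\theta\colon K\to G$ be the evident map. Since $W$ is
simply connected, van Kampen's theorem shows that the meridians generate $G$
normally. They are closed under conjugation, so $\theta$ is onto. The relations
give
\begin{equation}\label{conj}
k^{-1}e(\alpha)k=e(\alpha\cdot\theta k)\qquad\text{for }k\in K,
\end{equation}
so the kernel $N$ of $\theta$ is central.

Since $W$ is acyclic, $H_j(E)\cong H_{j+1}(W,E)\cong H_{j-1}(L)$ for $j\ge1$.
Thus $H_1(G)$ is free abelian, with one meridian from each component of $L$ as a
basis. The $G$--orbits in $\Gamma$ correspond to these components, so
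$H_1(K)\to H_1(G)$ is an isomorphism.

Likewise $H_2(E)$, and hence $H_2(G)$, is generated by the tori
$\lambda\times S^1$, where $\lambda$ is a loop in $L$. Join $\lambda(0)$ to $*$
by a path $\alpha$ and put $\gamma=\bar\alpha\lambda\alpha$. The torus gives the
map $\Z^2\to G$ defined by $\gamma$ and $m(\alpha)$. As
$\alpha\cdot\gamma=\alpha$, any $k\in\theta^{-1}\gamma$ commutes with $e(\alpha)$
by \eqref{conj}, so this map lifts to $K$. Hence $H_2(K)\to H_2(G)$ is onto, and
$N=0$ by \eqref{five}.
\end{proof}

By the lemma and \eqref{square}, a colouring $\rho$ determines a homomorphism
$\phi\colon G\to\pi_1B$ with
\begin{equation}\label{phi}
\phi(m(\alpha))=\edge{\rho(\alpha)},\qquad
\rho(\alpha\cdot\gamma)=\rho(\alpha)\cdot\phi(\gamma).
\end{equation}
The second equation holds because it does so when $\gamma$ is a meridian.

\subsection*{Realising a colouring}

Recall the basic facts of obstruction theory \cite[chapter 7]{DK}. Let $(E,E_0)$
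be a CW pair, let $k\ge2$, and let $Y$ be a connected space with $\pi_1Y$ acting
trivially on $\pi_kY$. For a map $b\colon E^k\cup E_0\to Y$, the classes of $b$
on the boundaries of the $(k+1)$--cells form a cocycle
$c\in C^{k+1}(E,E_0;\pi_kY)$. Given $d\in C^k(E,E_0;\pi_kY)$, one can redefine
$b$ inside the $k$--cells on which $d\ne0$ so as to replace $c$ by $c-\delta d$.

\begin{proposition}\label{realise}
Every colouring $\rho$ of a link or cobordism is induced by a classifying pair.
For a cobordism, the pair can be chosen to extend any given classifying pairs on
the two ends which induce the restrictions of $\rho$.
\end{proposition}

\begin{proof}
Let $W_0$ be the union $CM\vee CM$ of the ends if pairs are given there, and let
$W_0=*$ otherwise. In either case $W_0$ is contractible. Let $L_0$ and $E_0$ be
the parts of $L$ and $E$ over $W_0$.

Triangulate $(L,L_0)$ and give $L\times D$ the product cell structure, where
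$D=e^0\cup e^1\cup e^2$ and $e^0=i$. We may assume that $E$ is a finite CW
complex with $L\times S^1$ and the ends as subcomplexes. Indeed, a triangulation
builds $E$ from $(L\times S^1)\sqcup*$ by attaching cells, those of the ends
first. Making the attaching maps cellular changes $(E,E_0)$ by a homotopy
equivalence fixed on $(L\times S^1)\sqcup*$, and by the homotopy extension
property this does not affect the problem.

Call a cell of $E$ \emph{old} if it lies in $E_0$, and \emph{new} otherwise. Call
the cells $\sigma\times e^1$ \emph{bound}, and all other cells of $E$, including
those of $L$, \emph{free}. A \emph{$k$--pair} consists of maps $a$ on
$L^k\cup L_0$ and $b$ on $E^k\cup E_0$ which extend the given ones and satisfy
\eqref{pair} wherever $b$ is defined. We make one observation.

\begin{itemize}
\item[$(\dagger)$] Given a $k$--pair with $k\ge1$, any extension of $b$ over the
new free $(k+1)$--cells determines a $(k+1)$--pair.
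\end{itemize}

For \eqref{pair} defines $b$ on the bound $(k+1)$--cells, and $a$ extends over
each $(k+1)$--cell of $L$ as a lift of $b$, because the boundary of the cell is
connected.

\rk{The $2$--skeleton}For each vertex $v$ choose a path $\gamma_v$ in $E$ from
$v$ to $*$. Take it to be constant if $v=*$, and to lie in the same end as $v$ if
$v$ is old. For old $v$ put $\beta_v=b\gamma_v$. For new $v$ put $b(v)=*$, let
$\beta_v$ be constant, and if $v\in L$ put $a(v)=\rho(\gamma_v)\in X\subset P$.
Then:

\begin{itemize}
\item[(A)] For each vertex $v\in L$, the lift of $\beta_v$ from $a(v)$ ends at
$\rho(\gamma_v)$.
\end{itemize}

We define $b$ on the edges so that:

\begin{itemize}
\item[(B)] For each edge $e$ from $v$ to $w$, we have
$[\bar\beta_v\,b(e)\,\beta_w]=\phi[\bar\gamma_v\,e\,\gamma_w]$.
\end{itemize}

On a new free edge, simply choose $b(e)$ to satisfy (B). On a bound edge $b$ is
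given by \eqref{pair}, and (B) follows from (A) and lemma \ref{mu}(a). On an old
edge (B) holds because $b_*$ and $\phi$ agree on the meridians of each end, and
these generate its fundamental group.

If $e$ lies in $L$ then $\gamma_v\cdot[\bar\gamma_v\,e\,\gamma_w]=\gamma_w$ in
$\Gamma$. So by (A), (B) and \eqref{phi}, the lift of $b(e)$ from $a(v)$ ends at
$a(w)$. This lift defines $a$ on $e$, and we have a $1$--pair. By (B) the boundary
of each $2$--cell is mapped to a null-homotopic loop, so $(\dagger)$ gives a
$2$--pair.

\rk{The higher skeleta}Suppose that we have a $k$--pair with $k\ge2$. By lemma
\ref{mu}(b) there is an obstruction cocycle $c\in C^{k+1}(E,E_0;\pi_kB)$ for $b$.
It vanishes on the bound cells, since \eqref{pair} extends $b$ over them. The
bound cells span a subcomplex, because $e^1$ is a cycle. So $c$ is a cocycle on
the quotient
\[
Q=\frac{C_*(E,E_0)}{C_*(L,L_0)\otimes\Z e^1}
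 =\frac{C_*(W,W_0)}{C_*(L,L_0)\otimes(\Z e^2\to\Z e^1)}.
\]
On the right, the numerator is acyclic because $W$ and $W_0$ are contractible,
and the denominator is acyclic because $\partial e^2=e^1$. Hence $Q$ is an
acyclic complex of free abelian groups, and $c=\delta d$ for a cochain $d$ which
vanishes on the bound cells.

Redefine $b$ according to $d$. This affects only new free $k$--cells, so
$(\dagger)$, applied to the underlying $(k-1)$--pair, gives another $k$--pair.
Its obstruction cocycle is zero, and $(\dagger)$ now extends it to a
$(k+1)$--pair.

After finitely many steps we have a classifying pair, and the $1$--pair has never
been altered. By (B) we have $b_*=\phi$, and by (A) the induced colouring agrees
with $\rho$ on the paths $\gamma_v$, $v\in L$. These meet every $G$--orbit of
$\Gamma$, so the two colourings coincide by \eqref{induced} and \eqref{phi}.
\end{proof}

\subsection*{The classification theorem}

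\begin{theorem}\label{main}
Let $M$ be a compact manifold and $X$ a rack. There is a natural bijection
\[
\Phi\colon[M,\partial M;BX,*]\to\mathcal L(M,X),\qquad \Phi[f]=[L(g)],
\]
where $g\colon CM\to T$ is any transverse map equal to $f$ on the base. For
$M=I^n$, $n\ge1$, it carries the group operation of $\pi_n(BX)$ to disjoint
union.
\end{theorem}

\begin{proof}
Since $T$ is contractible, $f$ extends over $CM$, and the extension can be made
transverse. By proposition \ref{realise}, every coloured link is $L(g)$ for some
transverse $g$. So it is enough to show that $L(g_0)$ and $L(g_1)$ are cobordant
if and only if the restrictions $f_0,f_1$ of $g_0,g_1$ to the base are homotopic.

A homotopy from $f_0$ to $f_1$, together with $g_0$ and $g_1$, defines a map on
the base and ends of the cone on $M\times I$. Extend it over the cone, using the
contractibility of $T$, and make it transverse keeping the ends fixed. It then
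pulls back a coloured cobordism from $L(g_0)$ to $L(g_1)$.

Conversely, given such a cobordism, proposition \ref{realise} extends the
classifying pairs of $g_0$ and $g_1$ to a pair $(a,b)$ for the cobordism. The
restriction of $b$ to the base is a homotopy from $f_0$ to $f_1$.

A homomorphism of racks induces a map of the spaces $T$ which preserves $z$, so
$\Phi$ is natural in $X$. It is natural in $M$ because it is defined by taking
preimages. Finally let $M=I^n$. Maps on $CM$ are constant on
$\partial I^n\times J$, so two of them can be placed side by side. This
multiplies the classes in $\pi_n(BX)$, and puts the two coloured links in
disjoint half spaces.
\end{proof}

Taking $M=I^n$ and $M$ closed gives the two correspondences in the Classification
Theorem.

\section{The classifying bundle}

\subsection*{The James bundle}

The first James bundle $\zeta^1=\zeta^1(BX)$ is described in \cite{JB} and
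\cite[section 2]{FRS}. Its block over a $k$--cube is the disjoint union of the $k$
hyperplanes $t_j=\frac12$. It is embedded in $B\times\R$ by lifting these to
graphs of smooth functions, compatibly with faces, so that where two hyperplanes
meet the one with larger index is higher. The $j$th graph is framed by the
direction of increasing $t_j$ and the upward vertical. The admissible heights
form a convex set, so the choice matters only up to vertical isotopy.

Now follow a word $w=(x_1,t_1)\cdots(x_k,t_k)$ of $B$ under the contraction $F$
of proposition \ref{contract}. While the $j$th letter is being removed, its
position in $D$ has polar coordinates
\begin{equation}\label{track}
t=t_j,\qquad r=\ell(t_1)+\cdots+\ell(t_j)-s.
\end{equation}
So $F(w,s)$ lies on the universal link exactly when, for some $j$,
\[
t_j=\tfrac12\qquad\text{and}\qquad s=1+\ell(t_1)+\cdots+\ell(t_{j-1}).
\]
These heights are admissible. At the centre of $D$, \eqref{polar} gives
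$\partial z/\partial t=\pi$ and $-\partial z/\partial r=i$, so the derivative of
$zF$ defines the framing just described, up to positive scalars. Thus
\begin{equation}\label{james}
\zeta^1=(B\times\R)\cap F^{-1}(P\times0)
\end{equation}
as an embedded and framed smooth mock bundle.

\subsection*{Pulling back the James bundle}

The following condition takes the place of the cubical transversality of
\cite{FRS}.

\rk{Definition}A map $f\colon(M,\partial M)\to(B,*)$ is \emph{regular} if locally
it has the form $m\mapsto(x_1,t_1(m))\cdots(x_k,t_k(m))$, where the $x_j$ are
constant and the $t_j$ are smooth functions to $I$ with $\frac12$ as a regular
value.

\begin{lemma}\label{regular}
Every map $f\colon(M,\partial M)\to(B,*)$ is homotopic to a regular map.
\end{lemma}

\begin{proof}
For $0<\varepsilon<\frac14$, consider the words with no coordinate equal to
$\varepsilon$ or $1-\varepsilon$. Call a coordinate \emph{inner} if it lies in
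$(\varepsilon,1-\varepsilon)$, and \emph{round} a word by replacing each other
coordinate by the nearer of $0$ and $1$. This respects \eqref{relations}. A
\emph{chart} is the set $O$ of such words whose rounding lies in a given open
$k$--cube. Inspection of each cube shows that $O$ is open, that the $k$ inner
coordinates are continuous on $O$, and that resetting them is a continuous map
$O\times(\varepsilon,1-\varepsilon)^k\to O$. Every point of $B$ lies in a chart.
Where two charts overlap, the inner coordinates for the larger $\varepsilon$ are
locally among those for the smaller.

Cover $M$ by finitely many compact sets $M_\nu$, each mapped into a chart
$O_\nu$. For each $\nu$ in turn, replace every inner coordinate $t$ of $f$ on
$f^{-1}O_\nu$ by $(1-\chi)t+\chi t'$. Here $t'$ is a smooth approximation to $t$,
and $\chi$ is a smooth bump function with compact support in $f^{-1}O_\nu$, equal
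to $1$ near $M_\nu$. This changes $f$ by a homotopy fixed on $\partial M$, and
preserves smoothness of a coordinate wherever it already holds. With close enough
approximations, every $M_\nu$ continues to map into $O_\nu$. At the end the inner
coordinates for $O_\nu$ are smooth near $M_\nu$, for all $\nu$.

By Sard's theorem these functions have a common regular value
$t_0\in(\frac14,\frac34)$. Choose a smooth map $\kappa\colon I\to I$, equal to
$0$ on $[0,\frac14]$ and to $1$ on $[\frac34,1]$, with
$\kappa^{-1}(\frac12)=\{t_0\}$ and $\kappa'(t_0)>0$. Applying $\kappa$ to all
coordinates defines a map $B\to B$, which is homotopic to the identity by linear
interpolation. It sends every coordinate that is not inner to the nearer of $0$
and $1$, so its composite with $f$ is regular.
\end{proof}

\begin{theorem}\label{bundle}
If $f$ is regular then $f^*\zeta^1=(f\times\id)^{-1}\zeta^1$ is a coloured link
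representing $\Phi[f]$. Every coloured link is cobordant to $f^*\zeta^1$ for a
regular map $f$, which is unique up to homotopy.
\end{theorem}

\begin{proof}
The map $g=F\circ(f\times\id)\colon CM\to T$ equals $f$ on the base. By
\eqref{track} it is transverse, and by \eqref{james} the framed link $L(g)$ is
$f^*\zeta^1$. The second statement follows from theorem \ref{main} and lemma
\ref{regular}.
\end{proof}

The colouring here is the expected one. Over a point where $f(m)=(x,\frac12)$,
the path going vertically up from the link has colour $x$. This completes the
proof of the Classification Theorem.

\rk{Remarks}(1)\quad The proof of proposition \ref{realise} uses only that
$W=E\cup(L\times D)$ and its ends are contractible. So $M\times I$ may be replaced
by any cobordism between closed manifolds. This identifies the bordism groups of
$BX$ with the groups of coloured links up to double cobordism, as in
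\cite[theorem 3.12]{FRS}.

(2)\quad For the same reason, links may be allowed to meet $\partial M\times\R$
neatly. Leave $\partial M\times J$ uncollapsed, and require regular values on the
boundary as well. The same proof then classifies such links by the free homotopy
classes $[M,BX]$.

\begin{thebibliography}{99}\small

\bibitem{Brown} \textbf{K\,S Brown}, \emph{Cohomology of groups}, Graduate Texts
in Math. 87, Springer (1982)

\bibitem{Clauwens} \textbf{F Clauwens}, \emph{The algebra of rack and quandle
cohomology}, J. Knot Theory Ramifications 20 (2011) 1487--1535

\bibitem{DK} \textbf{J\,F Davis}, \textbf{P Kirk}, \emph{Lecture notes in
algebraic topology}, Graduate Studies in Math. 35, Amer. Math. Soc. (2001)

\bibitem{EVW} \textbf{J\,S Ellenberg}, \textbf{A Venkatesh}, \textbf{C
Westerland}, \emph{Homological stability for Hurwitz spaces and the
Cohen--Lenstra conjecture over function fields, II}, withdrawn preprint,
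\texttt{arXiv:1212.0923}

\bibitem{FR} \textbf{R Fenn}, \textbf{C Rourke}, \emph{Racks and links in
codimension two}, J. Knot Theory Ramifications 1 (1992) 343--406

\bibitem{Trunks} \textbf{R Fenn}, \textbf{C Rourke}, \textbf{B Sanderson},
\emph{Trunks and classifying spaces}, Appl. Categ. Structures 3 (1995) 321--356

\bibitem{JB} \textbf{R Fenn}, \textbf{C Rourke}, \textbf{B Sanderson},
\emph{James bundles}, Proc. London Math. Soc. 89 (2004) 217--240

\bibitem{FRS} \textbf{R Fenn}, \textbf{C Rourke}, \textbf{B Sanderson},
\emph{The rack space}, Trans. Amer. Math. Soc. 359 (2007) 701--740; numbering as
in \texttt{arXiv:math/0304228}

\bibitem{James} \textbf{I\,M James}, \emph{Reduced product spaces}, Ann. of Math.
62 (1955) 170--197

\bibitem{Kuzmin} \textbf{Yu\,V Kuz'min}, \emph{The groups of knotted compact
surfaces, and central extensions}, Sb. Math. 187 (1996) 237--257

\bibitem{Nosaka} \textbf{T Nosaka}, \emph{Loop space models and integral homology
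of connected quandles}, \texttt{arXiv:2610.38066}

\bibitem{RW} \textbf{O Randal-Williams}, \emph{Homology of Hurwitz spaces and the
Cohen--Lenstra heuristic for function fields (after Ellenberg, Venkatesh, and
Westerland)}, \texttt{arXiv:1906.07447}

\bibitem{RS} \textbf{C Rourke}, \textbf{B Sanderson}, \emph{The compression
theorem I}, Geom. Topol. 5 (2001) 399--429

\bibitem{Simon} \textbf{J Simon}, \emph{Wirtinger approximations and the knot
groups of $F^n$ in $S^{n+2}$}, Pacific J. Math. 90, no. 1 (1980)

\bibitem{Wiest} \textbf{B Wiest}, \emph{Rack spaces and loop spaces}, J. Knot
Theory Ramifications 8 (1999) 99--114

\end{thebibliography}
\end{document}
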